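\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bc}{\mathbf c}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\CC}{\mathbb C}\newcommand{\bA}{\mathbb A}\newcommand{\bM}{\mathbb M}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}\newcommand{\cO}{\mathcal O}
\newcommand{\az}{\langle z\rangle}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Inhomogeneous $\tau^{(2)}$-models and the Chiral Potts Model: Spectral Criterion, Similarity and $Q$-operators}
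\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which periodic $\tau^{(2)}$-chains, with five arbitrary non-zero parameters at each of $L$ sites, have the spectrum of an $N$-state chiral Potts chain. For $N,L\ge3$ the $\tau^{(2)}$-spectrum determines the spectral curve. The chain is isospectral to a chiral Potts chain, or to one of two degenerate types, exactly when this curve has no component of positive geometric genus. Under explicit conditions we prove that Baxter's generalized chiral Potts transfer matrix is invertible, that products of such matrices conjugate isospectral chains with the same type of singularities, and that a single one yields a $Q$-operator only in the chiral Potts case. We also obtain commuting $Q$-operators for the homogeneous chains with a pseudovacuum or with $k'=0$, which lay outside the known equivalence.
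\end{abstract}

\noindent PACS: 05.50.+q, 02.30.Ik, 75.10.Pq

\section{Introduction}

The $\tau^{(2)}$-model of Bazhanov and Stroganov \cite{BazS} has five parameters per site. On a subfamily, the transfer matrix of the chiral Potts model (CPM) is a $Q$-operator for it \cite{BBP}. Roan \cite{R07} showed that for homogeneous chains this subfamily is almost everything: a gauge transformation and a rescaling reduce the chain to a CPM with two alternating vertical rapidities, possibly on a degenerate curve with $k'=1$. Two families remained outside, there and in \cite{R08}. Chains with a pseudovacuum were excluded, and for $k'=0$ no commuting $Q$-operator was obtained. The construction also assumes that the transfer matrix is invertible at some rapidity. The purpose of this paper is to extend the equivalence theory to chains whose $5L$ parameters are arbitrary and non-zero, and to treat these two families.

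Several ingredients are known. Tarasov \cite{Ta} introduced the averaged monodromy matrix. Baxter \cite{B04} built a generalized chiral Potts transfer matrix $T$ for an arbitrary chain, by the method of \cite{B72}. He relied on numerical evidence for its invertibility and for the commutativity of certain ratios, and observed that the matrices $T$ appear not to commute. Pakuliak and Sergeev \cite{PS} found, for the relativistic Toda chain, that a matrix of this kind intertwines a chain with its B\"acklund transform, and they composed such matrices to relate isospectral chains. Von Gehlen, Pakuliak and Sergeev \cite{GPS} constructed isospectral deformations of the $\tau^{(2)}$-chain in the same way. We use their idea throughout. Grosjean and Niccoli \cite{GN}, following \cite{GIPS}, proved for odd $N$ and generic parameters that the spectrum is simple and is characterized by a functional equation. Their result implies the generic case of Theorem \ref{thm:data}(a) below.

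Our main result, Theorem \ref{thm:main}, is a necessary and sufficient condition for an arbitrary chain to have the spectrum of a CPM or of one of the two exceptional types. It rests on three further results:
\begin{itemize}
\item the spectrum determines the spectral curve (Theorem \ref{thm:data}(b));
\item $T$ is invertible under an explicit condition (Theorem \ref{thm:inv});
\item a similarity theorem holds, with singular curves allowed (Theorem \ref{thm:sim}).
\end{itemize}
We then explain Baxter's observation by a converse (Theorem \ref{thm:rigid}), and treat the exceptional homogeneous families (Theorem \ref{thm:hom}).

Section 2 fixes notation and states the equivalence theorems. Section 3 constructs $T$ and proves its invertibility. Section 4 derives the spectral criterion, and Section 5 deals with commuting $Q$-operators. Section 6 contains closing remarks. The algebraic geometry behind the similarity theorem is in the Appendix.

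\section{The Inhomogeneous $\tau^{(2)}$-model and its Spectral Curve}

Fix $N\ge2$ and $\omega=e^{2\pi i/N}$. Let $X|n\rangle=|n+1\rangle$ and $Z|n\rangle=\omega^n|n\rangle$ for $n\in\mathbb Z_N$. A bold letter denotes an $N$th power, as in $\ba=a^N$, and $s=t^N$. The site index $\ell$ is omitted in formulas about one site.

\subsection{Chains and spectral data}

A \emph{chain} $P$ consists of non-zero numbers $(a_\ell,b_\ell,a'_\ell,b'_\ell,c_\ell)$, $\ell\in\mathbb Z_L$. We put $p_\ell=(a_\ell,b_\ell)$ and $p'_\ell=(a'_\ell,b'_\ell)$. The $L$-operator is
\begin{equation}\label{L}
{\tt L}(t)=\mat ABCD=\frac1{bb'}\mat{bb'-tcX}{(b'-\omega acX)Z}{-t(b-a'cX)Z^{-1}}{-t+\omega aa'cX}.
\end{equation}
The matrices $\tau(t)=\tau_P(t)=\tr{\tt L}_1(t)\cdots{\tt L}_L(t)$ commute with each other and with $X=\prod_\ell X_\ell$ \cite{BazS}. They are unchanged by the gauge transformations
\[
(a,b,a',b',c)_\ell\mapsto(a/\nu_\ell,\ b\nu_\ell,\ a'\nu_{\ell-1},\ b'/\nu_{\ell-1},\ c\nu_\ell/\nu_{\ell-1}).
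\]
Put $b_*=\prod b_\ell b'_\ell$, $c_*=\prod c_\ell$, $\theta_{2\ell-1}=a'_\ell b'_\ell$, $\theta_{2\ell}=a_\ell b_\ell$, and
\[
z(t)=\omega^Lc_*b_*^{-2}\prod_{j=1}^{2L}(\theta_j-t),\qquad \delta=z(0).
\]
Then
\begin{equation}\label{asym}
\tau(t)=1+\delta X+\cdots+(-t)^L(c_*X+1)/b_*.
\end{equation}
The fusion matrices are defined by $\tau^{(0)}=0$, $\tau^{(1)}=1$ and
\[
\tau^{(j+1)}(t)=\tau(\omega^jt)\tau^{(j)}(t)-z(\omega^{j-1}t)X\tau^{(j-1)}(t).
\]
Thus $\tau^{(2)}(t)=\tau(\omega t)$, as in \cite{R07}.

Write $[\kappa]={\rm diag}(1,\kappa)$, and for $p=(a,b)$ let
\[
U_p=\mat\bb1{-s}{-\ba},\quad V_p=\mat\bb1s\ba,\qquad
K_{2\ell-1}=\frac{U_{p'_\ell}[-\bc_\ell]}{\bb'_\ell},\quad K_{2\ell}=\frac{V_{p_\ell}}{\bb_\ell}.
\]
The averaged $L$-operator is $\cL_\ell=K_{2\ell-1}K_{2\ell}$. It is governed by the bilinear form
\[
\Phi_\ell(\bx,\by)=(\bb-\bx)(\bb'-\by)-\bc(\bx-\ba')(\by-\ba)=\gamma_0+\gamma_1\bx+\gamma_2\by+\gamma_3\bx\by .
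\]
Indeed $\gamma_1=\bc\ba-\bb'$, $\gamma_2=\bc\ba'-\bb$, $\gamma_0\gamma_3-\gamma_1\gamma_2=\bc(\ba-\bb')(\bb-\ba')$, and
\begin{equation}\label{cL}
\bb\bb'\cL=(\ba\ba'\bc-s)I+\mat{\gamma_0+\gamma_3s}{-\gamma_1}{\gamma_2s}0,\qquad
\bb\bb'\,(\bx,1)\,\cL\binom1{-\bx}=\bx\,\Phi(\bx,s/\bx).
\end{equation}
Let $\cM_j=K_{j+1}\cdots K_{j+2L}$, with indices modulo $2L$, and $\cM=\cM_0$. Then $\det\cM=\az(s):=\prod_kz(\omega^kt)$. Put $u(s)=\tr\cM$. We call $(b_*,c_*,z,u)$ the \emph{spectral data} of $P$. The \emph{spectral curve} and its discriminant are
\[
\Sigma:\ \lambda^2-u(s)\lambda+\az(s)=0,\qquad \Delta=u^2-4\az .
\]
The chain is \emph{non-degenerate} if $\Delta\not\equiv0$ and, when $N$ is even, $s\Delta(s)$ is not a square. In that case $d_P(s)$ denotes the monic greatest common divisor of the entries of $\cM-u/2$. Its square divides $\Delta$.

\subsection{The equivalence theorems}

We call $P$ a \emph{chiral Potts chain} if, in some gauge, there is a form $\Gamma=\gamma_0+\gamma_1\bx+\gamma_2\by+\gamma_3\bx\by$ with $\gamma_1\gamma_2\ne0$ and $\gamma_0\gamma_3\neq\gamma_1\gamma_2$ such that:
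\begin{itemize}
\item every $\Phi_\ell$ is a constant multiple of $\Gamma$;
\item $\Gamma$ vanishes at every $(\ba'_\ell,\bb'_\ell)$ and $(\bb_\ell,\ba_\ell)$, which is automatic when $\Phi_\ell\ne0$.
\end{itemize}
A constant gauge transformation and a rescaling of $t$ bring $\Gamma=0$ to one of
\[
\bx+\by=k(1+\bx\by)\ \ (k\ne0,\pm1),\qquad \bx+\by=\bx\by,\qquad \bx+\by=1,\qquad \bx+\by=0.
\]
These are the chiral Potts curve and the three $k'=1$ curves of \cite{R07}. The condition on $\Phi_\ell$ gives $c_\ell^N$ its chiral Potts value. So a chiral Potts chain is a CPM with $2L$ arbitrary vertical rapidities on one curve.

The two exceptional families of \cite{R07} have the following analogues. A \emph{pseudovacuum chain} has $\bb_\ell=\bc_\ell\ba'_\ell$ for all $\ell$. A \emph{$k'=0$ chain} has $\bb_\ell=\ba'_\ell=1$ for all $\ell$.

Two chains of length $L$ are \emph{isospectral} if $X$ and $\tau^{(2)}(t)$ have the same joint eigenvalues, with the same algebraic multiplicities.

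\begin{thm}\label{thm:main}
Let $N,L\ge3$. A chain is isospectral to a chiral Potts chain, a pseudovacuum chain or a $k'=0$ chain if and only if
\begin{equation}\label{crit}
\Delta(s)=R(s)^2\Delta_0(s)\quad\text{for polynomials $R,\Delta_0$ with }\deg\Delta_0\le2 .
\end{equation}
If \eqref{crit} holds and $\Delta$ is not a square, the chain is isospectral to a chiral Potts chain. The sufficiency statements hold for all $N\ge2$ and $L\ge1$.
\end{thm}

By \eqref{cL} every homogeneous chain satisfies \eqref{crit}, which accounts for the three cases in \cite{R07}. A general chain has a spectral curve of genus $L-1$ (Lemma \ref{lem:dom}), so for $N,L\ge3$ it is isospectral to no CPM.

\begin{thm}\label{thm:data}
{\rm(a)} Chains with the same spectral data are isospectral.

{\rm(b)} If $N,L\ge3$, isospectral chains have the same spectral data.
\end{thm}

\begin{thm}\label{thm:sim}
Let $P,P'$ be non-degenerate chains with the same spectral data, and let $\Sigma$ be irreducible. Assume that
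\begin{equation}\label{H}
\deg\Delta\ge2L-1,\ \text{ and no multiple zero of $\Delta$ is a zero of }s\az(s).
\end{equation}
If $d_P=d_{P'}$, then $\tau_{P'}(t)=S^{-1}\tau_P(t)S$ for a constant matrix $S$ commuting with $X$. This $S$ is a product of monomial matrices, matrices $T$ of the form \eqref{T}, and their inverses.
\end{thm}

Condition \eqref{H} says that $\Sigma$ is smooth where $s=0$, $s=\infty$ or $\lambda=0$. Arbitrary singularities are allowed elsewhere. If $\Delta$ has only simple zeros, then $d_P=d_{P'}=1$ automatically. Theorem \ref{thm:sim} is proved in the Appendix.

\section{The $Q_R$-operator of an Inhomogeneous Chain}

\subsection{Construction and intertwining property}

A pair $(x,y)\in(\CC^*)^2$ is \emph{admissible} for $P$ if
\begin{equation}\label{adm}
(\bb_\ell-\bx)(\bb'_\ell-\by)=\bc_\ell(\bx-\ba'_\ell)(\by-\ba_\ell)\ne0\qquad\text{for all }\ell .
\end{equation}
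Choose $\mu_\ell$ with $\mu_\ell^N=(\bb_\ell-\bx)/(\by-\ba_\ell)$, and put $\bar\mu_\ell=c_\ell/\mu_\ell$. The relations $W_\ell(0)=\overline W_\ell(0)=1$ and
\[
\frac{W_\ell(k)}{W_\ell(k-1)}=\mu_\ell\frac{y-a_\ell\omega^k}{b_\ell-x\omega^k},\qquad
\frac{\overline W_\ell(k)}{\overline W_\ell(k-1)}=\bar\mu_\ell\frac{\omega a'_\ell-x\omega^k}{y-b'_\ell\omega^k}
\]
define nowhere vanishing functions on $\mathbb Z_N$. Set
\begin{equation}\label{T}
T(x,y)_{\sigma\beta}=\prod_\ell W_\ell(\sigma_\ell-\beta_\ell)\,\overline W_\ell(\sigma_\ell-\beta_{\ell-1}).
\end{equation}
Up to normalization of columns this is the matrix of \cite{B04}. It commutes with $X$. Define a new chain $\tilde P$ by
\begin{equation}\label{Pt}
\tilde p'_\ell=p_\ell,\qquad \tilde p_\ell=p'_{\ell+1},\qquad \tilde c_\ell=\mu_\ell\bar\mu_{\ell+1}.
\end{equation}
It has the same $b_*,c_*,z$ as $P$, and $\tilde\theta_j=\theta_{j+1}$.

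Admissible pairs arise from points of $\Sigma$. Call $q=(s,\lambda)\in\Sigma$ \emph{admissible} if $s\az(s)\Delta(s)\ne0$ and, for every $j$, both components of the $\lambda$-eigenvector of $\cM_j(s)$ are non-zero. For $j=2\ell$ write this vector as $(1,-\bx_\ell)^{\rm t}$. A gauge transformation multiplies $\bx_\ell$ by $\nu_\ell^N$, so there is a gauge, \emph{adapted} to $q$, in which all $\bx_\ell$ have one value $\bx$.

In that gauge put $\by=s/\bx$. Then $\Phi_\ell(\bx,\by)=0$ by \eqref{cL}. The components of $\bb K_{2\ell}(1,-\bx)^{\rm t}$ are $\bb-\bx$ and $\bx(\by-\ba)$, so these are non-zero. If both sides of \eqref{adm} vanished we would therefore have $(\bx,\by)=(\ba',\bb')$, and so $\az(s)=0$. Hence any choice of roots $(x,y)$ is admissible, and we write $T(q)$ for $T(x,y)$. If $\Sigma$ is irreducible, no off-diagonal entry of any $\cM_j$ vanishes identically, so all but finitely many points are admissible.

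\begin{prop}\label{prop:T}
Let $(x,y)$ be admissible and $t_q=xy$.

{\rm(a)} $\tau_P(t)\,T(x,y)=T(x,y)\,\tau_{\tilde P}(t)$ for all $t$.

{\rm(b)} $\tau_P(t_q)T(x,y)=\varphi(x,y)T(\omega^{-1}x,y)+\bar\varphi(x,y)XT(\omega x,y)$, where
\[
\varphi=\prod_\ell\frac{(t_q-\omega a'b')(b-x)}{bb'(x-\omega a')},\qquad
\bar\varphi=\prod_\ell\frac{\omega c(ab-t_q)(a'-x)}{bb'(b-\omega x)} .
\]

{\rm(c)} The image of $T(x,y)$ contains the image of $\tau^{(N)}(t_q)$.
\end{prop}

Part (b) is the relation of \cite{BBP,B04}, and (a) is of the type found in \cite{PS,GPS}. We include proofs in our normalization. Part (c) is the key to invertibility.

\medskip\pf (a) For $p=(a,b)$ define column vectors $f_p$ and row vectors $h_p$ by
\begin{align*}
f_p(n,n)&=(b,-t\omega^{-n})^{\rm t},& f_p(n,n-1)&=(-1,a\omega^{1-n})^{\rm t},\\
h_p(n,n)&=(b,\omega^n),& h_p(n,n-1)&=(t,a\omega^n),
\end{align*}
and by zero for other arguments. Exponents $n-n'$ below are taken in $\{0,1\}$. By \eqref{L},
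\begin{equation}\label{fh}
bb'\langle n|{\tt L}(t)|n'\rangle=c^{\,n-n'}f_{p'}(n,n')\,h_p(n,n').
\end{equation}
Let $r=(x,y)$ and $k=n-m'$. For $(n-n',m-m')=(0,0),(1,0),(0,1),(1,1)$ the scalar $h_p(n,n')f_r(m,m')$ equals, in this order,
\[
by-t\omega^k,\qquad t(y-a\omega^k),\qquad -(b-x\omega^k),\qquad -(t-ax\omega^k).
\]
Hence any function $w$ with $w(k)(b-x\omega^k)=\mu\,w(k-1)(y-a\omega^k)$ satisfies
\begin{equation}\label{E}
w(n'-m')\,h_p(n,n')f_r(m,m')=\mu^{(m-m')-(n-n')}\,w(n-m)\,h_r(n,n')f_p(m,m').
\end{equation}
With $r^*=(\omega^{-1}y,x)$, adding two rank one matrices gives
\begin{equation}\label{C}
\sum_mf_r(m,m')h_{r^*}(m,m')=\sum_{n'}f_{r^*}(n,n')h_r(n,n')=(xy-t)I .
\end{equation}

By \eqref{fh}, $b_*(\tau_PT)_{\sigma\beta'}$ is the sum over $\sigma'$ of
\[
\prod_\ell c_\ell^{\sigma_\ell-\sigma'_\ell}\,W_\ell(\sigma'_\ell-\beta'_\ell)\,\overline W_{\ell+1}(\sigma'_{\ell+1}-\beta'_\ell)\;h_{p_\ell}(\sigma_\ell,\sigma'_\ell)f_{p'_{\ell+1}}(\sigma_{\ell+1},\sigma'_{\ell+1}).
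\]
Between $h_{p_\ell}$ and $f_{p'_{\ell+1}}$ insert the first sum of \eqref{C}, with $(m,m')=(\beta_\ell,\beta'_\ell)$. Apply \eqref{E} to the pair $(p_\ell,r)$ with $w=W_\ell$ and $\mu=\mu_\ell$. Apply it also to the pair $(r^*,p'_{\ell+1})$ with $w(k)=\overline W_{\ell+1}(-k)$ and $\mu=1/\bar\mu_{\ell+1}$.

The weights now multiply to $T_{\sigma\beta}$. The factor raised to the power $\sigma_\ell-\sigma'_\ell$ is $c_\ell/(\mu_\ell\bar\mu_\ell)=1$, and the factor raised to $\beta_\ell-\beta'_\ell$ is $\tilde c_\ell$. The spin $\sigma'_\ell$ occurs only in
\[
h_{p'_\ell}(\beta_{\ell-1},\beta'_{\ell-1})\,f_{r^*}(\sigma_\ell,\sigma'_\ell)\,h_r(\sigma_\ell,\sigma'_\ell)\,f_{p_\ell}(\beta_\ell,\beta'_\ell).
\]
Sum over it by the second identity of \eqref{C} and cancel $(xy-t)^L$. What remains is $b_*(T\tau_{\tilde P})_{\sigma\beta'}$.

(b) Take $t=t_q$, and put $C_{\xi,\eta}=(\xi,1)\,{\tt L}\,(1,-\eta)^{\rm t}$. Then
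\[
bb'C_{\xi,\eta}=(\xi b'-tZ^{-1})(b-\eta Z)-c(t-a\eta Z)X(\xi-a'Z^{-1}).
\]
For $\xi=\omega^{-i}x$ and $\eta=\omega^{-j}x$, the kernel is the line spanned by $g_n(x,y)=W(n-j)\overline W(n-i)$. The columns of $T$ are the tensor products of these vectors with $(i,j)=(\beta_{\ell-1},\beta_\ell)$. The recursion for $g_n$ gives
\begin{align*}
bb'((A-\eta B)g)_n&=(t-\omega a'b')\frac{b-x\omega^{n-j}}{x\omega^{n-i}-\omega a'}\,g_n
=\frac{(t-\omega a'b')(b-x)}{x-\omega a'}\,g_n(\omega^{-1}x,y),\\
bb'((\xi B+D)g)_n&=(ab-t)\frac{y-b'\omega^{n-i}}{y-a\omega^{n-j}}\,g_n
=\frac{\omega c(ab-t)(a'-x)}{b-\omega x}\,g_{n-1}(\omega x,y).
\end{align*}
The matrix
\[
\mat10\xi1{\tt L}\mat10{-\eta}1=\mat{A-\eta B}B{C_{\xi,\eta}}{\xi B+D}
\]
is triangular on $g$, and the outer factors cancel in the trace. This proves (b).

(c) We use the standard fusion procedure \cite{KR}. With $t'=\omega^{-1}t$, multiplication in \eqref{L} gives
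\[
\big({\tt L}(t)\otimes{\tt L}(t')\big)\,e_1\wedge e_2=\frac{\omega c(ab-t')(a'b'-t')}{(bb')^2}\,X\,e_1\wedge e_2 ,
\]
where $e_1\wedge e_2=e_1\otimes e_2-e_2\otimes e_1$. So ${\tt L}(t)\otimes{\tt L}(\omega^{-1}t)\otimes\cdots\otimes{\tt L}(\omega^{1-j}t)$ acts on the quotient ${\rm Sym}^j\CC^2$. Let $F_j(t)$ be the trace on this space of the product over all sites. The exact sequence
\[
0\to{\rm Sym}^{j-1}\otimes(e_1\wedge e_2)\to{\rm Sym}^j\otimes\CC^2\to{\rm Sym}^{j+1}\to0
\]
gives $F_{j+1}(t)=F_j(t)\tau(\omega^{-j}t)-z(\omega^{-j}t)XF_{j-1}(t)$. Thus $F_j(t)$ and $\tau^{(j+1)}(\omega^{-j}t)$ are the same tridiagonal determinant. In particular $\tau^{(N)}(t)=F_{N-1}(\omega^{-1}t)$.

Let $\xi,\eta$ run over the $N$th roots of $\bx$. The vectors $\prod_{k=1}^{N-1}(e_1-\omega^k\eta e_2)$ and the functionals $(\xi,1)^{\otimes(N-1)}$ on ${\rm Sym}^{N-1}$ pair to $N\xi^{N-1}\delta_{\xi\eta}$. Computing the trace in these dual bases gives
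\begin{equation}\label{tN}
\tau^{(N)}(t)=\sum_{\xi_1,\dots,\xi_L}\ \bigotimes_\ell\ \frac1{N\xi_\ell^{N-1}}\prod_{k=1}^{N-1}C_{\xi_{\ell-1},\,\omega^k\xi_\ell}(\omega^{-k}t).
\end{equation}
In ${\rm Sym}^N$ we have $\prod_{k=0}^{N-1}(e_1-\omega^k\eta e_2)=e_1^N-\bx e_2^N$. Therefore
\[
\prod_{k=0}^{N-1}C_{\xi,\omega^k\eta}(\omega^{-k}t)=\prod_k(\xi A+C)(\omega^{-k}t)-\bx\prod_k(\xi B+D)(\omega^{-k}t).
\]
Here $bb'(\xi A+C)=\xi bb'-tH$ and $bb'(\xi B+D)=H'-t$, where
\[
H=c\xi X+(b-a'cX)Z^{-1},\qquad H'=\omega aa'cX+\xi(b'-\omega acX)Z .
\]
The two summands of each of $H,H'$ commute up to $\omega^{\pm1}$. Hence $H^N=\bc\bx+\bb-\ba'\bc$ and $H'^N=\ba\ba'\bc+\bx(\bb'-\ba\bc)$. At $t=t_q$ the product is thus $\bx\Phi(\bx,\by)/(\bb\bb')=0$.

So each tensor factor in \eqref{tN} has its image in $\ker C_{\xi_{\ell-1},\xi_\ell}(t_q)$. The image of each summand therefore lies in the line spanned by one column of $T$. \qed

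\subsection{Invertibility}

Consider the matrices with commuting entries
\[
\bA(t)=\mat{\tau(t)}{-z(t)X}10,\qquad \bM(t)=\bA(\omega t)\bA(\omega^2t)\cdots\bA(\omega^Nt).
\]
They satisfy $\det\bM=\az$, $\ \bM_{12}=-z(t)X\tau^{(N)}(t)$ and $\bM_{21}=\tau^{(N)}(\omega t)$.

\begin{thm}\label{thm:inv}
Every chain satisfies the boundary fusion relation $\tr\bM(t)=u(t^N)$. If the chain is non-degenerate, then $\det\tau^{(N)}(t)\not\equiv0$. In that case there is a finite set such that, for admissible $(x,y)$ with $xy$ outside it, $T(x,y)$ is invertible and $T(\omega x,y)T(x,y)^{-1}$ lies in the commutative algebra generated by $X$ and the $\tau(t)$.
\end{thm}

The boundary relation is known (see \cite{Ta,B04,GN}). The last sentence proves the two properties assumed in \cite{B04}.

\medskip\pf Let $(x,y)$ be admissible, with $t=xy$ and $\az(t^N)\ne0$. Put $\varphi_k=\varphi(\omega^kx,y)$ and $\Psi_k=T(\omega^kx,y)/(\varphi_1\cdots\varphi_k)$. Since $\varphi(\omega x,y)\bar\varphi(x,y)=z(t)$, Proposition \ref{prop:T}(b) reads $(\Psi_{k-1},\Psi_k)^{\rm t}=\bA(\omega^kt)(\Psi_k,\Psi_{k+1})^{\rm t}$. Hence
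\begin{equation}\label{eig}
\bM(t)\binom{\Psi_0}{\Psi_1}=\lambda\binom{\Psi_0}{\Psi_1},\qquad
\lambda=\prod_{k=1}^N\varphi_k=\prod_\ell\frac{(s-\ba'\bb')(\bb-\bx)}{\bb\bb'(\bx-\ba')} .
\end{equation}
By \eqref{adm}, the $\ell$th factor of the last product is the eigenvalue of $\cL_\ell$ on $(1,-\bx)^{\rm t}$. So $(s,\lambda)\in\Sigma$.

For general parameters $\Sigma$ is irreducible (Lemma \ref{lem:dom}) and $\delta^N\ne1$. Then $\tau^{(N)}(0)=\sum_{k<N}(\delta X)^k$ is invertible, so $\Psi_0$ is invertible at a general point of $\Sigma$ by Proposition \ref{prop:T}(c). Now \eqref{eig} gives $\det(\bM-\lambda)=0$, that is, $\tr\bM=\lambda+\az/\lambda=u$. This identity extends to all parameters by continuity.

Suppose that $\det\tau^{(N)}\equiv0$. Then on some joint eigenvector $\bM(t)$ is diagonal for all $t$, say ${\rm diag}(m_1(t),m_2(t))$. The off-diagonal entries of $\bA(\omega t)\bM(\omega t)=\bM(t)\bA(\omega t)$ give $m_1(\omega t)=m_2(t)$ and $m_2(\omega t)=m_1(t)$. So the polynomial $m_1-m_2$ changes sign under $t\mapsto\omega t$, and its square is $\Delta(t^N)$. Either it is zero, or $N$ is even and it has the form $t^{N/2}R(t^N)$. In both cases the chain is degenerate.

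For a non-degenerate chain, Proposition \ref{prop:T}(c) now gives the invertibility. Finally, $\Psi_1\Psi_0^{-1}=\bM_{12}^{-1}(\lambda-\bM_{11})$ by \eqref{eig}. \qed

\noindent{\bf Remark.} Some hypothesis is needed, even for homogeneous chains. For $(a,b,a',b',c)=(1,1,\omega^{-1},1,1)$ we have $\Delta\equiv0$ and $\overline W=1/W$. The $N$ columns of $T$ with constant $\beta$ then coincide, so $T(x,y)$ is singular for every $(x,y)$. This chain lies in the superintegrable case of \cite[Theorem 2.1]{R07}.

\section{The Spectrum and the Chiral Potts Criterion}

\subsection{Proof of Theorem \ref{thm:data}}

(a) Let $\mathcal S$ be the space of quadruples $(b_*,c_*,z,u)$ subject to the conditions that always hold:
\begin{itemize}
\item $z$ has degree $2L$, leading coefficient $\omega^Lc_*/b_*^2$, and $z(0)\ne0$;
\item $u=1+z(0)^N+\cdots+(-s)^L(\bc_*+1)/\bb_*$.
\end{itemize}
Thus $\mathcal S\cong(\CC^*)^3\times\CC^{3L-2}$ is smooth. Let $f(P)$ be a coefficient of the characteristic polynomial of a fixed linear combination of $X$ and the coefficients of $\tau_P$. It suffices to show that $f$ depends only on the spectral data.

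By Lemma \ref{lem:dom} the map from chains to $\mathcal S$ is dominant, and for general data $\Delta$ has $2L$ simple non-zero zeros. By Theorem \ref{thm:sim}, $f$ is constant on the fibres over such data. So $f$ is the pull-back of a rational function $\bar f$ on $\mathcal S$.

Every eigenvalue $\tau(t)$ satisfies $\tr\bM=u$. This equation is $\prod_k\tau(\omega^kt)$ plus terms of lower degree in $\tau$. If the eigenvalues were unbounded while the data stayed in a compact set, rescaling would give a non-zero polynomial $\tau_\infty$ with $\prod_k\tau_\infty(\omega^kt)=0$, which is impossible. Hence $\bar f$ is locally bounded, and so regular on $\mathcal S$. By continuity $f$ is the pull-back of $\bar f$ at every chain.

(b) By \eqref{asym} the spectrum determines $b_*,c_*$ and $\delta$. It also determines
\[
J=N^{-L}\,{\rm Tr}\big(X^{-1}\tau(t_1)\tau(t_2)\tau(t_3)\big).
\]
This is the trace on $(\CC^2)^{\otimes3}$ of $R_1\cdots R_L$, where
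\[
R=N^{-1}\sum_n\langle n|\,{\tt L}(t_1)\otimes{\tt L}(t_2)\otimes{\tt L}(t_3)\,|n-1\rangle .
\]
As $N\ge3$, the spin drops in exactly one of the three factors. By \eqref{fh} each summand is therefore a sum of three rank one matrices. The average over $n$ keeps only the entries whose row and column contain the index $2$ equally often modulo $N$. For $N=3$ the two corner entries are multiples of $1+\omega+\omega^2=0$. So $R$ is block diagonal.

Let $E_1,E_2,E_3$ be the elementary symmetric functions of $t_1,t_2,t_3$. Let $Y,Y'$ be the $3\times3$ matrices with zero diagonal and
\[
Y_{ik}=t_i,\ \ Y'_{ik}=1/t_i\quad(k<i),\qquad Y_{ik}=t_i/\omega,\ \ Y'_{ik}=\omega/t_i\quad(k>i).
\]
By \eqref{fh}, the blocks in which the index $2$ occurs $0,1,2,3$ times are
\[
-\frac{cE_1}{bb'},\qquad\frac{\omega c(a'b'+Y)(ab+Y)}{(bb')^2},\qquad
-\frac{cE_3(1+a'b'Y')(1+abY')}{(bb')^3},\qquad\frac{\omega caa'E_2}{(bb')^3}.
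\]
The two middle blocks are indexed by the position of the index that occurs once. Their factors come from the $f$'s and the $h$'s, with the position of the drop as the summation index. Writing $z=\sum z_kt^k$, we obtain
\[
J=(-E_1)^L\frac{c_*}{b_*}+\frac{\delta E_2^L}{b_*^2}
+\sum_{k=0}^{2L}(-1)^kz_k\Big(\tr Y^k+\frac{(-E_3/\omega)^L}{b_*}\tr Y'^{\,2L-k}\Big).
\]

The matrix $Y$ is traceless. The other two coefficients of its characteristic polynomial are non-zero multiples of $E_2$ and $E_3$, because $\omega\ne-1$. So its eigenvalues can be $1,1,-2$, and $\tr Y^k\not\equiv0$ for $k\ge2$. The same holds for $Y'$.

Let $\zeta=\sum\zeta_kt^k$ be the difference of the polynomials $z$ of two isospectral chains. Then $\zeta_0=\zeta_{2L}=0$. The coefficient $\zeta_k$ enters the difference of the two $J$'s in homogeneous degrees $k$ and $L+k$. Degrees $2,\dots,L$ give $\zeta_2=\dots=\zeta_L=0$. Degrees $2L,\dots,3L-2$ give $\zeta_L=\dots=\zeta_{2L-2}=0$. The remaining $\zeta_1$ and $\zeta_{2L-1}$ enter with non-zero coefficients in degrees $L+1$ and $2L-1$, which differ when $L\ge3$. So $\zeta=0$. The boundary relation then determines $u$. \qed

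\subsection{Proof of Theorem \ref{thm:main}}

\emph{Necessity.} For a chiral Potts chain, \eqref{cL} shows that $\cM=f(s)I+R(s)\cN$ for polynomials $f,R$, where $\cN$ is the matrix in \eqref{cL} formed from $\Gamma$. Thus $\Delta=R^2\big((\gamma_0+\gamma_3s)^2-4\gamma_1\gamma_2s\big)$. For the other two types all $\cL_\ell$ share the eigenvector $(1,0)^{\rm t}$, respectively $(1,-1)^{\rm t}$, so $\Delta$ is a square. Now apply Theorem \ref{thm:data}(b).

\emph{Sufficiency.} By Theorem \ref{thm:data}(a) we need a chain of one of the three types with the given data. It is enough to find the $N$th powers of its parameters so that the $\theta_j^N$, $\bb_*$, $\bc_*$ and $u$ are correct. The roots can then be chosen to match the $\theta_j$, $b_*$ and $c_*$.

Suppose first that $\Delta$ is not a square. The normalization of $\Sigma$ is then $\mathbb P^1$, and $s$ has degree two on it. Write $r\mapsto\bar r$ for the involution. Choose a point $o$ over $s=0$ with $\lambda=1$, and a point $o'$ over $s=\infty$ with $\lambda/s^L=(-1)^L/\bb_*$. Let $\bx$ be a function with divisor $o-o'$, and put $\by=s/\bx$. Both functions have degree one, so they satisfy a relation $\Gamma(\bx,\by)=0$ with $\gamma_0\gamma_3\ne\gamma_1\gamma_2$. Since $\bx\by$ has degree two, $\gamma_1\gamma_2\ne0$.

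The norm of $\lambda$ is $\az$. So the zeros $r_1,\dots,r_{2L}$ of $\lambda$ can be labelled with $s(r_j)=\theta_j^N$. Define
\[
(\bb_\ell,\ba_\ell)=(\bx,\by)(r_{2\ell}),\qquad(\ba'_\ell,\bb'_\ell)=(\bx,\by)(\bar r_{2\ell-1}),\qquad
\bc_\ell=\frac{(\bb_\ell-\bx)(\bb'_\ell-\by)}{(\bx-\ba'_\ell)(\by-\ba_\ell)} .
\]
The last function has no zeros or poles, so it is a non-zero constant. This defines a chiral Potts chain.

For this chain the $\ell$th factor in \eqref{eig} has zeros $r_{2\ell-1},r_{2\ell}$, has its poles over $s=\infty$, and equals $1$ at $o$. The product of these factors is therefore $\lambda$. So $\lambda$ is an eigenvalue of the new monodromy matrix. As $\lambda\notin\CC(s)$, that matrix has trace $u$ and determinant $\az$. Evaluation at $o'$ gives $\prod\bb_\ell\bb'_\ell=\bb_*$, and the determinant then gives $\prod\bc_\ell=\bc_*$.

Suppose next that $\Delta$ is a square, possibly zero. The two roots $\lambda$ are polynomials of degree $L$, and one of them, $\alpha$, has $\alpha(0)=1$. Label the $\theta_j$ so that $\alpha=\prod_\ell(1-s/\theta_{2\ell-1}^N)$. Its leading coefficient is $(-1)^L\bc_*/\bb_*$ or $(-1)^L/\bb_*$. Choose parameters with $a'_\ell b'_\ell=\theta_{2\ell-1}$, $a_\ell b_\ell=\theta_{2\ell}$ and $\prod c_\ell=c_*$. In the first case impose $b_\ell=c_\ell a'_\ell$, and in the second $b_\ell=a'_\ell=1$. In both cases $\prod\bb_\ell\bb'_\ell=\bb_*$, and the $\cL_\ell$ are simultaneously triangular with diagonal entry $1-s/\theta_{2\ell-1}^N$ in the same position. So $\alpha$ is an eigenvalue of the new monodromy matrix, and its trace is $u$. \qed

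\section{Commuting $Q$-operators}

\subsection{When $T$ yields a $Q$-operator}

\begin{lem}\label{lem:site}
Let $\Sigma$ be irreducible, and suppose that $\cL_\ell(s)\ne0$ for all $s$. If $\bx_{\ell-1}=\bx_\ell$ as functions on $\Sigma$, then $\Phi_\ell$ vanishes at $(\bx_\ell,s/\bx_\ell)$, and $(\ba_\ell-\bb'_\ell)(\bb_\ell-\ba'_\ell)\ne0$.
\end{lem}

\pf The first claim is \eqref{cL}, which also shows that $\Phi_\ell\neq0$. If $\gamma_0\gamma_3=\gamma_1\gamma_2$, then $\Phi_\ell$ is a product of a polynomial in $\bx$ and one in $\by$. So $\bx_\ell$ or $s/\bx_\ell$ is constant. Then $\cM_{2\ell}$ has an eigenvector over $\CC(s)$, and $\Sigma$ is reducible. \qed

\begin{thm}\label{thm:rigid}
Let $P$ be non-degenerate, let $\Sigma$ be irreducible, and suppose that no $\cL_\ell(s)$ is the zero matrix for any $s$. The following are equivalent.

{\rm(i)} On some infinite set of admissible points, the roots can be chosen and the columns of $T$ rescaled so that every $T(q)T(r)^{-1}$ exists and commutes with all $\tau(t)$.

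{\rm(ii)} $P$ is a chiral Potts chain.
\end{thm}

\pf Assume (i). By Proposition \ref{prop:T}(a), the matrices $\tau_{\tilde P}(t)$ for different $q$ are conjugate by diagonal matrices. So they have the same diagonal entries. By \eqref{fh} and \eqref{Pt}, the entry at $\beta=0$ is $\prod_\ell(1-t/(b_\ell b'_\ell))$, with parameters taken in the adapted gauge. In the original gauge the $N$th powers of its zeros are $\bb_\ell\bb'_\ell\,\bx_{\ell-1}/\bx_\ell$.

Each rational function $\bx_{\ell-1}/\bx_\ell$ thus takes finitely many values on an infinite set, and is constant. In a suitable fixed gauge all $\bx_\ell$ are then the same function. By Lemma \ref{lem:site} the $\Phi_\ell$ are irreducible and vanish on one curve, so they are proportional. Finally $\gamma_1\gamma_2\ne0$, since otherwise $\cM$ is triangular. This is (ii).

Assume (ii). The gauge in the definition is adapted to all admissible points. The functions $\mu_\ell^N/\mu_1^N$ have no zeros or poles on the complete curve $\Gamma=0$, so we may take $\mu_\ell/\mu_1$ constant. Then $\tilde P$ does not depend on $q$, and (i) follows from Proposition \ref{prop:T}(a) and Theorem \ref{thm:inv}. \qed

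For other chains a $Q$-operator still exists, but it is built from the fusion matrices. The next statement extends the cofactor construction of \cite{NT,GN} from generic chains to all non-degenerate ones.

\begin{cor}\label{cor:Q}
Let $P$ be non-degenerate. On the curve of pairs $(t,\phi)$ with $(t^N,\phi^N)\in\Sigma$ and $\phi\neq0$, there is a commuting family $Q(t,\phi)$ that commutes with $X$ and $\tau$, is invertible outside finitely many points, and satisfies
\[
\tau(t)Q(t,\phi)=\phi\,Q(\omega^{-1}t,\phi)+\phi^{-1}z(t)X\,Q(\omega t,\phi).
\]
\end{cor}

\pf By Theorem \ref{thm:inv} choose $t_0\ne0$ with $\az(t_0^N)\ne0$ and $\bM_{12}(t_0)$ invertible. Put $\chi(t)=(t^N-t_0^N)/(t-t_0)$ and $\bar\lambda=u(t^N)-\phi^N$, and define
\[
\Psi(t)=\sum_{k=0}^{N-1}\phi^{-k}\chi(\omega^kt)\,\bA(\omega t)\cdots\bA(\omega^kt)\,\big(\bM(\omega^kt)-\bar\lambda\big)e_2 .
\]
Since $\bM(\bM-\bar\lambda)=\phi^N(\bM-\bar\lambda)$, the term $k=N$ would equal the term $k=0$. Hence $\bA(\omega t)\Psi(\omega t)=\phi\Psi(t)$, and the first component $Q$ of $\Psi$ satisfies the relation. Every component of the curve has a point over $t_0$, where $Q=Nt_0^{N-1}\bM_{12}(t_0)$ is invertible. \qed

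\subsection{Homogeneous chains with a pseudovacuum or $k'=0$}

The homogeneous chains left out in \cite{R07} each satisfy at least one of
\begin{equation}\label{four}
\bb=\bc\ba',\qquad \bb'=\bc\ba\qquad(\text{pseudovacuum}),\qquad\qquad \bb=\ba',\qquad\bb'=\ba\qquad(k'=0).
\end{equation}

\begin{thm}\label{thm:hom}
Let a homogeneous chain satisfy exactly one of the equalities \eqref{four}, and take all $\mu_\ell$ equal. Then there is a curve of admissible pairs $q=(x,y)$, stable under $x\mapsto\omega x$, on which $xy$ is non-constant and $T(q)$ is invertible outside a finite set. If $T(r)$ is invertible, the operators $Q(q)=T(q)T(r)^{-1}$ commute with each other, with $X$ and with $\tau(t)$. They satisfy the relation of Proposition \ref{prop:T}(b).
\end{thm}

\pf In the pseudovacuum cases exactly one of $\gamma_1,\gamma_2$ vanishes and $\gamma_0\gamma_3\ne0$. The curve $\Phi=0$ is then smooth and irreducible, and $\bx,\by,\bx\by$ are non-constant on it. So all but finitely many of its points are admissible.

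If $\bb=\ba'$, then $\Phi=(\bb-\bx)\big(\bb'-\bc\ba-(1-\bc)\by\big)$. Because the other equalities fail, $\bc\ne1$ and the number $\by_0=(\bb'-\bc\ba)/(1-\bc)$ differs from $0,\ba,\bb'$. We take the line $\by=\by_0$, with $\bx\ne0,\bb$. The case $\bb'=\ba$ is symmetric.

In all four cases the eigenvalues of $\cL$ are non-zero multiples of $s-\ba\bb$ and $s-\ba'\bb'$, and $\ba\bb\ne\ba'\bb'$. So $\Delta$ is a non-zero square, the chain is non-degenerate, and Theorem \ref{thm:inv} gives the invertibility. The chain $\tilde P=(a',b',a,b,c)$ does not depend on $q$. Hence $Q(q)$ commutes with $\tau(t)$.

It remains to prove
\[
T(q)T(r)^{-1}T(q')=T(q')T(r)^{-1}T(q).
\]
For general homogeneous parameters the chain is a CPM, and for general $r$ this identity follows from the star-triangle relation (\cite{BBP}, recalled in \cite[Section 2.1]{R07}). Our three points are smooth points of $\Phi=0$. By the implicit function theorem they deform with the parameters, and they remain admissible. The identity follows by continuity. \qed

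If two or more of the equalities \eqref{four} hold, Corollary \ref{cor:Q} still supplies a $Q$-operator unless $\Delta\equiv0$. Indeed $\Delta$ is a square whenever one of them holds.

\section{Concluding Remarks}

The equivalence of homogeneous $\tau^{(2)}$-models with the CPM is the genus zero case of a general statement. For $N,L\ge3$ the spectrum and the spectral data determine each other, and the three types of \cite{R07} realize exactly the curves with no component of positive geometric genus. When the chiral Potts chain in Theorem \ref{thm:main} has simple joint spectrum, the two $\tau^{(2)}$-matrices are similar, so the chiral Potts $Q$-operator carries over to the given chain.

Some questions remain. We have not proved similarity when $d_P\ne d_{P'}$, when $\Sigma$ is reducible, or when \eqref{H} fails. Theorem \ref{thm:data}(b) is not claimed for $L\le2$ or for $N=2$; in the latter case the boundary relation involves only the even part of $z$. For degenerate chains, Theorems \ref{thm:main} and \ref{thm:data} apply, but we assert nothing about invertible $Q$-operators.

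\appendix
\section{Appendix: Algebraic geometry of isospectral chains}

We use the classical correspondence between Lax matrices and line bundles on the spectral curve \cite{MM}, in a form that allows singular curves.

For $s_0\in\mathbb P^1$ let $\cI_{s_0}$ be the ring of rational $2\times2$ matrices that are regular at $s_0$. If $s_0=0$ we also require the value there to be upper triangular, and if $s_0=\infty$, lower triangular. The matrix $\Lambda=\left(\begin{smallmatrix}0&1\\s&0\end{smallmatrix}\right)$ normalizes $\cI_0$ and $\cI_\infty$, and $\Lambda^2=s$.

Call a matrix $\left(\begin{smallmatrix}\alpha&\beta\\\gamma s&\epsilon\end{smallmatrix}\right)$ with non-zero constants $\alpha,\beta,\gamma,\epsilon$ \emph{elementary}. It is a unit of $\cI_0$, and it is $\Lambda$ times a unit of $\cI_\infty$. The $K_j$ of a chain form a periodic sequence $K$ of elementary matrices.

A \emph{morphism} $G:K'\to K$ is a periodic sequence of rational matrices with $K_jG_j=G_{j-1}K'_j$. It is determined by $G_0$, which is subject only to $\cM G_0=G_0\cM'$. It is \emph{invertible at $s_0$} if every $G_j$ is a unit of $\cI_{s_0}$. A morphism invertible at every point consists of constant diagonal matrices, and we call it \emph{constant}. We say that $K,K'$ are \emph{locally isomorphic} if for each $s_0$ some morphism is invertible at $s_0$.

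\begin{lem}\label{lem:const}
Suppose that $P,P'$ have the same $b_*$, $c_*$ and ordered $\theta_j$, and that a constant invertible morphism $K'\to K$ exists. Then $\tau_P$ and $\tau_{P'}$ are conjugate by a monomial matrix commuting with $X$.
\end{lem}

\pf Up to gauge, a chain is determined by the $\theta_j$ and the numbers $m_\ell=b_\ell b'_{\ell+1}$ and $m'_\ell=b_\ell b'_\ell/c_\ell$. The zeros of the entries $(K_jK_{j+1})_{11}$ are the $m_\ell^N$ and $m'^N_\ell$, so these agree for $P$ and $P'$. Conjugation by a power of $X_\ell$ multiplies $m_{\ell-1},m_\ell$ by inverse roots of unity. Conjugation by a power of $Z_\ell$ multiplies $m'_\ell$ by a root of unity. The products $\prod m_\ell$ and $\prod m'_\ell$ agree for the two chains. So these conjugations match all parameters, with total $Z$-degree zero modulo $N$. \qed

Next we describe $P\mapsto\tilde P$ on the sequences $K$. Let $q=(s_q,\lambda)$ be admissible, and let $(1,-\rho_j)^{\rm t}$ be the $\lambda$-eigenvector of $\cM_j(s_q)$. Put
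\begin{equation}\label{Dar}
G_j=\mat{s_q/\rho_j}1{-s}{-\rho_j},\qquad \tilde K_j=G_{j-1}^{-1}K_jG_j .
\end{equation}
The matrix $G_j$ is elementary. It is singular only at $s_q$, where its image is the eigenline. In the adapted gauge, with $r=(x,y)$, direct multiplication gives
\begin{equation}\label{UV}
V_pU_r=[\mu^{-N}]V_rU_p[\mu^N],\qquad U_{p'}[-\bar\mu^N]V_r=U_r[-\bar\mu^N]V_{p'}.
\end{equation}
Up to constant diagonal factors on the right, $G_{2\ell}=U_r$ and $G_{2\ell-1}=[\mu_\ell^{-N}]V_r$. Up to a constant morphism we therefore have
\[
\tilde K_{2\ell}=U_{p_\ell}[\mu_\ell^N]/\bb_\ell,\qquad \tilde K_{2\ell+1}=[-\bar\mu_{\ell+1}^N]V_{p'_{\ell+1}}/\bb'_{\ell+1}.
\]
This is the sequence of $\tilde P$, with the index shifted by one, again up to a constant morphism. In particular $\tilde P$ has the same spectral data as $P$.

\begin{prop}\label{prop:loc}
Let $P,P'$ be non-degenerate, with $\Sigma$ irreducible and with the same $b_*$, $c_*$ and ordered $\theta_j$. If $K$ and $K'$ are locally isomorphic, the conclusion of Theorem \ref{thm:sim} holds.
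\end{prop}

\pf The endomorphisms of $K$ are the sequences $f(s,\cM_j)$ with $f$ in the field $\CC(\Sigma)$. Those whose terms all lie in $\cI_{s_0}$ form the stalk at $s_0$ of a coherent sheaf of algebras of rank two on $\mathbb P^1$. This sheaf is $\pi_*\cO_{\Sigma'}$ for an integral projective curve $\pi:\Sigma'\to\mathbb P^1$ birational to $\Sigma$. It contains $\cO\oplus\cO(-L)\lambda$, so the arithmetic genus of $\Sigma'$ is at most $L-1$. Locally isomorphic sequences give the same $\Sigma'$.

Let $G$ be a non-zero morphism between locally isomorphic sequences. Near each $s_0$ it is the product of some $f_{s_0}\in\CC(\Sigma)^*$ and a morphism invertible at $s_0$. The $f_{s_0}$ define a Cartier divisor ${\rm div}\,G$ on $\Sigma'$. Its degree is that of the divisor of $\det G_0$, which is zero. Divisors add under composition, and ${\rm div}\,G=0$ exactly when $G$ is constant.

Put $n=2\lfloor L/2\rfloor\ge L-1$. Apply the transformation \eqref{Dar} successively at points $q_1,\dots,q_n$. We require that each point be admissible for the current chain, that the values $s(q_i)$ be distinct, and that they avoid the $N$th powers of the zeros of $\det\tau^{(N)}$. By Proposition \ref{prop:T}, each step is an invertible intertwiner, so these zeros are the same at every step. Each step excludes only finitely many points, and \eqref{Dar} is rational in $K$ and $q$. So the allowed $n$-tuples contain a dense open subset of $\Sigma^n$.

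Let $H:K^{(n)}\to K$ be the composite morphism. It is invertible away from $\infty$ and the $s(q_i)$, and $s^{-n/2}H$ is invertible at $\infty$. At $s(q_i)$ the $K_j$ are invertible and the monodromy has distinct eigenvalues. So $K^{(n)}$ and $K$ are locally isomorphic there too. At that point $\det H_0$ has a simple zero, and the image of $H_0$ is the eigenline of $q_i$. Therefore
\[
{\rm div}\,H=\bar q_1+\dots+\bar q_n-\tfrac n2\,\pi^*\infty ,
\]
where $\bar q_i$ is the other point over $s(q_i)$.

Do the same for $P'$, obtaining $H'$ from points $q'_i$. Fix a non-zero morphism $G:K'\to K$. Then
\[
{\rm div}(H^{-1}GH')={\rm div}\,G+\sum\bar q'_i-\sum\bar q_i .
\]
The variety ${\rm Pic}^n(\Sigma')$ is irreducible. Since $n$ is at least the arithmetic genus, the Abel map from $n$-tuples of smooth points to it is dominant \cite{Ros}. So the classes of $\sum\bar q_i$, and those of ${\rm div}\,G+\sum\bar q'_i$, each fill a dense constructible set, and these two sets meet. For such a choice the divisor above is principal.

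Dividing by a function, we obtain a constant invertible morphism $K'^{(n)}\to K^{(n)}$. Lemma \ref{lem:const} conjugates the two transformed chains by a monomial matrix $\Omega$. Hence $S=T_1\cdots T_n\,\Omega\,(T'_1\cdots T'_n)^{-1}$ has the required property. \qed

\noindent{\it Proof of Theorem \ref{thm:sim}.} By \eqref{H}, no $\cM_j(s_0)$ vanishes at a zero $s_0$ of $\az$, because $\Delta$ would have a multiple zero there. In particular no $\cL_\ell(s)$ is ever zero. Moreover all $K_j$ are invertible at the multiple zeros of $\Delta$, so $d_P$ can be computed from any $\cM_j$.

\emph{Step 1: ordering the $\theta_j$.} For general $q$, the move $P\mapsto\tilde P$ permutes the $\theta_j$ cyclically. It preserves the spectral data, the similarity class and $d_P$, the last because $\Delta(s_q)\neq0$. For $L=1$ this gives both orders, so let $L\ge2$.

Suppose that $(\bb_\ell-\ba'_{\ell+1})(\bb'_{\ell+1}-\ba_\ell)\ne0$. Then \eqref{E} for the pair $(p_\ell,p'_{\ell+1})$ holds with a periodic, nowhere vanishing $w$. Conjugation by the diagonal matrix $w(\sigma_\ell-\sigma_{\ell+1})$ exchanges $p_\ell$ and $p'_{\ell+1}$, and replaces $(c_\ell,c_{\ell+1})$ by $(c_\ell/\mu,c_{\ell+1}\mu)$. By the first identity in \eqref{UV}, it leaves $\cL_\ell\cL_{\ell+1}$ unchanged up to a constant factor. So it preserves the data and $d_P$.

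For $\tilde P$ the inequality needed is $(\bb'-\ba)(\bb-\ba')\ne0$ at site $\ell+1$ of $P$, in the adapted gauge. If this failed for infinitely many $q$, then $\bx_\ell/\bx_{\ell+1}$ would be constant, contrary to Lemma \ref{lem:site}. So the exchange is available after a general move. A cyclic shift and an adjacent transposition generate the symmetric group. We may therefore assume that $P$ and $P'$ have the same ordered $\theta_j$.

\emph{Step 2: local isomorphism at $s_0\ne0,\infty$.} The traceless matrices $(\cM-u/2)/d_P$ and $(\cM'-u/2)/d_P$ have the same determinant and do not vanish at $s_0$. Each has a cyclic vector over the local ring, so both are conjugate to the same companion matrix. This gives a unit $G_0$.

We show by induction that $G_j=K_j^{-1}G_{j-1}K'_j$ is a unit. This is clear unless $s_0=\theta_j^N$. In that case $K_j(s_0)$ has rank one, and $\cM_{j-1}(s_0)\ne0$ has the same image. The same holds for $P'$. So $G_{j-1}K'_j$ has, at $s_0$, the same image as $K_j$. As $\det K_j$ has a simple zero, $G_j$ is regular. Its determinant is a non-zero constant times $\det G_{j-1}$.

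\emph{Step 3: local isomorphism at $0$ and $\infty$.} The $K_j$ normalize $\cI_0$ and $\cI_\infty$, and $K_j^{-1}K'_j$ is a unit of both, so only $G_0$ is needed. Put $\cN=\cM-u/2$ and $\cN'=\cM'-u/2$. Since $\cN^2=\cN'^2$ is scalar, $G_0=\cN E+E\cN'$ intertwines them for every $E$.

Both $\cM(0)$ and $\cM'(0)$ have diagonal $(1,\delta^N)$. If $\delta^N\ne1$, then $E=I$ gives a unit of $\cI_0$. If $\delta^N=1$, then $\Delta$ has a simple zero at $0$. So $\cN=O\Lambda$ and $\cN'=\Lambda O'$ with units $O,O'$. Taking $E=\Lambda^{-1}E_0$ gives $G_0=OE_0+(\Lambda^{-1}E_0\Lambda)O'$, which is a unit for a general constant diagonal $E_0$.

At $\infty$ the same argument applies to $s^{-L}\cM$, whose diagonal there is $(-1)^L(\bc_*,1)/\bb_*$, with $\Lambda^{-1}$ in place of $\Lambda$. Proposition \ref{prop:loc} now completes the proof. \qed

\begin{lem}\label{lem:dom}
The map from chains to $\mathcal S$ is dominant. For a general chain, $\Delta$ has $2L$ simple non-zero zeros.
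\end{lem}

\pf The matrix $\cM$ lies in the affine space $\mathcal V$ of matrices $\left(\begin{smallmatrix}\alpha&\beta\\s\gamma&\epsilon\end{smallmatrix}\right)$ with polynomial entries, where $\deg\alpha,\deg\epsilon\le L$, $\ \deg\beta,\deg\gamma\le L-1$ and $\alpha(0)=1$. This space has dimension $4L+1$.

Suppose that two chains have the same $\cM$ and the same ordered, distinct $\theta_j^N$. The induction in Step 2 shows that $G_0=I$ defines a constant morphism. As in Lemma \ref{lem:const}, the chains then agree up to roots of unity and a gauge transformation. The gauge group has dimension $L$ and moves a general $\cM$. So the general fibre of $P\mapsto\cM$ has dimension at most $L-1$. Since $5L-(L-1)=4L+1$, this map is dominant.

Given a point of $\mathcal S$, choose $\alpha$ with $\alpha(0)=1$ and leading coefficient $(-1)^L\bc_*/\bb_*$, and put $\epsilon=u-\alpha$. Then $\alpha\epsilon-\az$ vanishes at $0$ and has degree at most $2L-1$, so it factors as $s\beta\gamma$. Thus every $(\bb_*,\bc_*,\az,u)$ comes from $\mathcal V$. The irreducible space $\mathcal S$ is a finite cover of the space of these quadruples, and dominance follows.

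Finally, for fixed $u$ the polynomial $\az$ of degree $2L$ is constrained only by its constant term. So a general $\Delta=u^2-4\az$ has $2L$ simple zeros, and $\Delta(0)=(1-\delta^N)^2\ne0$. \qed

\end{document}
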